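\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb, amsfonts}

\newcommand{\until}{\upharpoonright}
\newcommand{\zj}{\emptyset'}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the ML-cupping theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Day and Miller showed that weak ML-cuppability is equivalent to non-$K$-triviality, and that the same is true of ML-cuppability for $\Delta^0_2$ sets. We give a short proof of their theorem. In one direction, a diagonal index takes the place of difference tests. In the other, a second moment estimate produces a cupping partner directly from the definition of $K$-triviality.
\end{abstract}

\maketitle

\section{Introduction}

The $K$-trivial sets are defined by the compressibility of their initial segments, but they can also be recognized by how little they help a random oracle. Day and Miller \cite{DM} proved that a set is $K$-trivial exactly when it never helps an incomplete random set to compute $\zj$. This answered a question of Ku\v{c}era (see \cite{MN, Nies07}). We give a simpler proof, which takes from the theory of $K$-triviality only Theorem~\ref{thm: Nies} below, and uses it in only one direction.

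Our background references are \cite{DH, Nies09}. \textit{Random} means Martin-L\"of random, and a set is \textit{incomplete} if it does not compute $\zj$. We write $\Phi_e$ for the $e$th Turing functional, so that $A'=\{e\colon \Phi^A_e(e)\downarrow\}$, and $\lambda$ for the empty string. A set $A$ is \textit{$K$-trivial} if $K(A\until n)\le K(1^n)+O(1)$. We use three textbook facts, the first two also in relativized form.
\begin{itemize}
\item A set $R$ is random iff $K(R\until n)\ge n-O(1)$, iff $R$ lies in only finitely many members of each \textit{Solovay test}, that is, of each uniformly $\Sigma^0_1$ sequence of classes whose measures have a finite sum.
\item (The KC theorem.) If $(\alpha_i,l_i)$ is a computable enumeration of pairs of strings and numbers with $\sum_i 2^{-l_i}<\infty$, then $K(\alpha_i)\le l_i+O(1)$.
\item (Sacks \cite{Sacks}.) If $D$ is non-computable, then $\{X\colon X\ge_T D\}$ is null.
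\end{itemize}
The following appears in \cite{Nies05}, where the first assertion is joint work with Hirschfeldt. It is also an ingredient of the original proof.

\begin{theorem}[Nies; Hirschfeldt and Nies]\label{thm: Nies}
If $A$ is $K$-trivial, then $A$ is low for $K$, that is, $K(\sigma)\le K^A(\sigma)+O(1)$. Moreover, $A'\le_T\zj$.
\end{theorem}

Ku\v{c}era's question asks for a measure-theoretic counterpart of the join theorem of Posner and Robinson \cite{PR}. It is phrased in the following terms.

\begin{definition}
Call $R$ a \textit{cupping partner} for $A$ if $R$ is random and incomplete, and $A\oplus R\ge_T\zj$. We say that $A$ is \textit{weakly ML-cuppable} if it has a cupping partner, and \textit{ML-cuppable} if it has one below $\zj$.
\end{definition}

\begin{theorem}[Day and Miller]\label{thm: main}
The weakly ML-cuppable sets are exactly the sets that are not $K$-trivial. If $A\le_T\zj$, then $A$ is ML-cuppable exactly when it is not $K$-trivial, and in that case it has a low cupping partner.
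\end{theorem}

Section~\ref{sec: non} shows that $K$-trivial sets have no cupping partners, and Section~\ref{sec: cup} builds partners for all other sets. The two sections are independent, and each begins by comparing its argument with earlier ones.

\section{Ruling out cupping partners}\label{sec: non}

\begin{theorem}\label{thm: non}
If $A$ is $K$-trivial, $R$ is random and $A\oplus R\ge_T\zj$, then $R\ge_T\zj$.
\end{theorem}

Let $\mu$ be the uniform measure on $2^\omega$, and let $d(\sigma,U)=2^{|\sigma|}\mu(U\cap[\sigma])$ be the density of $U$ in the cylinder $[\sigma]$. Say that $U$ \textit{surrounds} $R$ if $R\notin U$ and $\sup_n d(R\until n,U)=1$.

We keep Day and Miller's plan, which is to surround $R$ with a $\Sigma^0_1(A)$ class and then remove the oracle. They quote the fact that a random set is complete if and only if a $\Sigma^0_1$ class surrounds it. That fact rests on two theorems about difference tests: Franklin and Ng \cite{FN} relate these tests to completeness, and Bienvenu, H\"olzl, Miller and Nies \cite{BHMN} relate them to density. We prove what is needed without difference tests. The main point is that one diagonal index per string shows that $R$ is surrounded by the oracles on which the given reduction wrongly outputs $0$. The iteration that ends the next proof is taken from \cite{BHMN}, and goes back to Ku\v{c}era \cite{Kucera}.

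\begin{lemma}\label{lem: diagonal}
If $R$ is random relative to $A$ and $A\oplus R\ge_T A'$, then some $\Sigma^0_1(A)$ class surrounds $R$.
\end{lemma}
\begin{proof}
Let $\Gamma^{A\oplus R}=A'$. Put
\[
N_x=\{X\colon \Gamma^{A\oplus X}(x)\downarrow=0\}\qquad\text{and}\qquad E=\bigcup_{x\in A'}N_x.
\]
Then $E$ is a $\Sigma^0_1(A)$ class and $R\notin E$. Suppose that $E$ does not surround $R$, and fix a rational $q<1$ such that $d(\sigma,E)\le q$ for all $\sigma\prec R$.

Given $\sigma$, we can compute an index $x(\sigma)$ such that $\Phi^A_{x(\sigma)}(y)\downarrow$ iff $d(\sigma,N_y)>q$. Taking $y=x(\sigma)$, we get
\[
x(\sigma)\in A'\iff d(\sigma,N_{x(\sigma)})>q.
\]
If both sides hold, then $N_{x(\sigma)}\subseteq E$ and so $d(\sigma,E)>q$. Thus both sides fail when $\sigma\prec R$. As $\Gamma^{A\oplus R}$ is correct, this means that
\begin{equation}\label{eqn: trap}
R\in N_{x(\sigma)}\quad\text{and}\quad d(\sigma,N_{x(\sigma)})\le q\qquad\text{for all }\sigma\prec R.
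\end{equation}

For each $\sigma$, use $A$ to enumerate a prefix-free set of strings generating $N_{x(\sigma)}\cap[\sigma]$, but stop if the next string would raise the measure above $q2^{-|\sigma|}$. Let $G_\sigma$ be the set enumerated. Put $H_0=\{\lambda\}$ and $H_{n+1}=\bigcup_{\sigma\in H_n}G_\sigma$. By induction, $\sum_{\sigma\in H_n}2^{-|\sigma|}\le q^n$, so the sets $H_n$ generate a Solovay test relative to $A$. By \eqref{eqn: trap}, if $\sigma\prec R$, then the enumeration of $G_\sigma$ is never stopped and $R$ has a prefix in $G_\sigma$. So $R$ has a prefix in every $H_n$, a contradiction.
\end{proof}

The next proof joins a measure estimate from \cite{BHMN} to the usual settling time argument, used also in \cite{FN}.

\begin{lemma}\label{lem: complete}
If $R$ is random and some $\Sigma^0_1$ class $U$ surrounds $R$, then $R\ge_T\zj$.
\end{lemma}
\begin{proof}
Write $U$ as the union of a computable increasing sequence of clopen sets $U_s$. Let $V_{n,s}$ be the union of the cylinders $[\sigma]$ with $d(\sigma,U_s)>1-2^{-n}$. Summing over the minimal such $\sigma$ gives $\mu(V_{n,s}\setminus U_s)\le 2^{-n}$. So we obtain a Solovay test by letting $T_n=V_{n,s}\setminus U_s$ if $n$ enters $\zj$ at stage $s$, and $T_n=\emptyset$ if $n\notin\zj$.

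Since $U$ surrounds $R$, a search with oracle $R$ finds, for each $n$, a stage $g(n)$ with $R\in V_{n,g(n)}$. If $n$ enters $\zj$ after stage $g(n)$, then $R\in T_n$. This happens for only finitely many $n$, so $g$ computes $\zj$.
\end{proof}

It remains to remove the oracle, which we do as in \cite{DM}.

\begin{proof}[Proof of Theorem~\ref{thm: non}]
By Theorem~\ref{thm: Nies}, $R$ is random relative to $A$ and $A\oplus R\ge_T A'$. By Lemma~\ref{lem: diagonal}, some $A$-c.e.\ prefix-free set $W$ generates a class surrounding $R$. The KC theorem gives $K^A(\sigma)\le|\sigma|+O(1)$ for $\sigma\in W$. As $A$ is low for $K$, there is a $c$ such that $W$ is contained in the c.e.\ set
\[
L=\{\sigma\colon K(\sigma)\le|\sigma|+c\}.
\]
Since $\sum_{\sigma\in L}2^{-|\sigma|}\le 2^c$, only finitely many prefixes of $R$ are in $L$. None of them is in $W$. Deleting them from $L$ leaves a c.e.\ superset of $W$, which therefore generates a $\Sigma^0_1$ class surrounding $R$. Now apply Lemma~\ref{lem: complete}.
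\end{proof}

\section{Coding into a random set}\label{sec: cup}

We now build a cupping partner $R$ for a set $A$ that is not $K$-trivial. Day and Miller do this by timing the entry of $R$ into the levels of a universal test relative to $A$. To code sets other than $\zj$, they give a second construction, based on majority voting. Later, Greenberg, Miller, Monin and Turetsky \cite{GMMT} proved that if $A$ is not low for randomness, then every set is computable from the join of $A$ with some random set. Both arguments start from a failure of lowness for randomness. To reach Theorem~\ref{thm: main}, they need the theorem of Nies \cite{Nies05} that lowness for randomness implies $K$-triviality.

As in \cite{GMMT}, we code one bit at a time and let $A$ find the coding locations. However, we obtain the code directly from the definition of $K$-triviality. A bit $b$ is recorded by making $R$ equal to $b$ throughout a block of positions that is labelled by an initial segment of $A$. Representing weights by independent clopen sets is an idea of Kjos-Hanssen, Miller and Solomon \cite{KMS}. We combine it with a second moment estimate, which shows that one of the blocks can be filled in without losing much measure.

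\begin{lemma}\label{lem: code}
Suppose that $A$ is not $K$-trivial. There are sets of non-empty strings $W^0_k$ and $W^1_k$, computable from $A$ uniformly in $k$, such that:
\begin{enumerate}
\item $W^0_k$ and $W^1_k$ are disjoint, and their union is prefix-free.
\item If $P$ is a $\Pi^0_1$ class with $\mu(P)\ge 3\cdot 2^{-k}$ and $b\in\{0,1\}$, then $d(\sigma,P)\ge 2^{-k}$ for some $\sigma\in W^b_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $M$ be the universal prefix-free machine. Computably list, without repetition, the pairs of strings $(p_i,\alpha_i)$ such that $M(p_i)=1^{|\alpha_i|}$. The set $S=\{i\colon\alpha_i\prec A\}$ is computable from $A$, and
\begin{equation}\label{eqn: S}
\sum_{i\in S}2^{-|p_i|}\le 1,\quad\text{but}\quad\sum_{i\in T}2^{-|p_i|}=\infty\ \text{ for every c.e.\ }T\supseteq S.
\end{equation}
The first part holds because each program occurs as $p_i$ for at most one $i\in S$. If the second part failed, then the KC theorem would give $K(\alpha_i)\le|p_i|+O(1)$ for $i\in S$. Taking $\alpha_i=A\until n$, with $p_i$ a shortest program for $1^n$, we would find that $A$ is $K$-trivial.

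Fix $k$ and let $\delta=2^{-k}$. Divide $\omega$ into consecutive intervals $I_0,I_1,\dots$ with $|I_i|=|p_i|+k+1$. Put $\sigma$ into $W^b_k$ if, for some $i\in S$,
\begin{itemize}
\item $|\sigma|=\max I_i+1$ and $\sigma$ is constantly $b$ on $I_i$, and
\item $\sigma$ is not constant on $I_j$ for any $j\in S$ with $j<i$.
\end{itemize}
Property (1) is immediate.

For (2), fix $P$ and $b$, and let $C_i$ be the class of sets that are constantly $b$ on $I_i$. These classes are independent, and $\mu(C_i)=2^{-|p_i|-k-1}$. The set
\[
T=\{i\colon\mu(P\cap C_i)<2\delta\mu(C_i)\}
\]
is c.e. Given a finite $F\subseteq T$, let $w=\sum_{i\in F}\mu(C_i)$ and $f=\sum_{i\in F}(\mu(C_i)-\chi_{C_i})$. By independence, $\int f^2\,d\mu\le w$. Using $\mu(P)\ge3\delta$ and then the Cauchy--Schwarz inequality,
\[
\delta w\le\sum_{i\in F}\big(\mu(P)\mu(C_i)-\mu(P\cap C_i)\big)=\int_P f\,d\mu\le\sqrt w.
\]
Hence $w\le\delta^{-2}$ for every $F$, and so $\sum_{i\in T}2^{-|p_i|}<\infty$. By \eqref{eqn: S}, there is an $i\in S\setminus T$.

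Let $C$ consist of the members of $C_i$ that are not constant on $I_j$ for any $j\in S$ with $j<i$. A set is constant on $I_j$ with probability $\delta2^{-|p_j|}$, so independence and \eqref{eqn: S} give $\mu(C_i\setminus C)\le\delta\mu(C_i)$. As $i\notin T$,
\[
\mu(P\cap C)\ge2\delta\mu(C_i)-\delta\mu(C_i)=\delta\mu(C_i).
\]
Thus $C$ is non-empty and $\mu(P\cap C)\ge\delta\mu(C)$. But $C$ is a finite disjoint union of cylinders $[\sigma]$ with $\sigma\in W^b_k$, so $d(\sigma,P)\ge\delta$ for one of these $\sigma$.
\end{proof}

The code does not depend on $P$, so it can be read without retracing the construction. Because of this, a single construction, with no case distinctions, gives the strongest cupping theorem of \cite{DM}. We control the jump as in the standard proof that almost every set is generalized low, by discarding the oracles on which a computation halts late.

\begin{theorem}\label{thm: cup}
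Suppose that $A$ is not $K$-trivial and $D$ is not computable. Then some random set $R\not\ge_T D$ satisfies
\[
R'\le_T A\oplus D\oplus\zj\equiv_T A\oplus R.
\]
\end{theorem}
\begin{proof}
Let $Z=D\oplus\zj$. Let $B_{e,n}$ be the class of all $X$ such that either $\Phi^X_e(j)\downarrow=D(j)$ for all $j<n$, or $\Phi^X_e(e)$ halts after more than $n$ steps. This is a $\Sigma^0_1$ class, and $D$ computes an index for it. As $n$ grows, $B_{e,n}$ decreases to $\{X\colon\Phi^X_e=D\}$, which is null by Sacks's theorem. So $\lim_n\mu(B_{e,n})=0$.

\emph{Construction.} Let $\delta_e=2^{-2e-3}$. We define strings $\tau_0\prec\tau_1\prec\cdots$ and $\Pi^0_1$ classes $P_0\supseteq P_1\supseteq\cdots$ with $d(\tau_e,P_e)\ge4\delta_e$. Begin with $\tau_0=\lambda$ and a $\Pi^0_1$ class $P_0$ of random sets with $\mu(P_0)\ge1/2$.

Given $\tau_e$ and $P_e$, find $n_e$ with $d(\tau_e,B_{e,n_e})\le\delta_e$, and let $P_{e+1}=P_e\setminus B_{e,n_e}$. The $\Pi^0_1$ class $\{X\colon\tau_eX\in P_{e+1}\}$ has measure at least $3\delta_e$. So by Lemma~\ref{lem: code} we can find $\sigma_e\in W^{Z(e)}_{2e+3}$ with
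\[
d(\tau_e\sigma_e,P_{e+1})\ge\delta_e=4\delta_{e+1}.
\]
Let $\tau_{e+1}=\tau_e\sigma_e$. Finally, let $R=\sigma_0\sigma_1\sigma_2\cdots$.

\emph{Verification.} The inequalities tested in the two searches are $\Pi^0_1$ statements about the indices involved, so $A\oplus Z$ computes the construction. Each $P_e$ is closed and meets $[\tau_s]$ for all $s\ge e$, so it contains $R$. Therefore $R$ is random and $R\notin B_{e,n_e}$ for all $e$. It follows that $\Phi^R_e\ne D$, and that $e\in R'$ iff $\Phi^R_e(e)$ halts within $n_e$ steps. Hence $R\not\ge_T D$ and $R\le_T R'\le_T A\oplus Z$.

Conversely, suppose that $A\oplus R$ has found $\tau_e$. By Lemma~\ref{lem: code}(1), there is exactly one pair $(\sigma,b)$ with $\tau_e\sigma\prec R$ and $\sigma\in W^b_{2e+3}$, namely $(\sigma_e,Z(e))$. Searching for it yields $Z(e)$ and $\tau_{e+1}$. So $Z\le_T A\oplus R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
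By Theorem~\ref{thm: non}, a $K$-trivial set has no cupping partner. If $A$ is not $K$-trivial, then Theorem~\ref{thm: cup} with $D=\zj$ gives a cupping partner $R$ with $R'\le_T A\oplus\zj$. When $A\le_T\zj$, this $R$ is low, and in particular $R<_T\zj$.
\end{proof}

We close by noting that any proof of Theorem~\ref{thm: non} also shows that $K$-trivial sets are low for $K$, so an input like Theorem~\ref{thm: Nies} is to be expected. Indeed, suppose that $A$ is not low for $K$. List all triples $(p_i,\alpha_i,t_i)$ consisting of two strings and a number. Let $S$ be the set of $i$ such that the universal prefix-free machine with oracle $A$ outputs $\alpha_i$ on input $p_i$ in exactly $t_i$ steps. Then $S\le_T A$, and \eqref{eqn: S} again follows from the KC theorem. Nothing else about $A$ was used in this section, so $A$ is weakly ML-cuppable.

\begin{thebibliography}{99}

\bibitem{BHMN}
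L.~Bienvenu, R.~H\"olzl, J.~S. Miller and A.~Nies, \emph{Denjoy, Demuth and density}, J. Math. Log. \textbf{14} (2014), 1450004. Conference version: \emph{The Denjoy alternative for computable functions}, STACS 2012, 543--554.

\bibitem{DM}
A.~R. Day and J.~S. Miller, \emph{Cupping with random sets}, Proc. Amer. Math. Soc. \textbf{142} (2014), 2871--2879.

\bibitem{DH}
R.~G. Downey and D.~R. Hirschfeldt, \emph{Algorithmic Randomness and Complexity}, Springer, New York, 2010.

\bibitem{FN}
J.~N.~Y. Franklin and K.~M. Ng, \emph{Difference randomness}, Proc. Amer. Math. Soc. \textbf{139} (2011), 345--360.

\bibitem{GMMT}
N.~Greenberg, J.~S. Miller, B.~Monin and D.~Turetsky, \emph{Two more characterizations of $K$-triviality}, Notre Dame J. Form. Log. \textbf{59} (2018), 189--195.

\bibitem{KMS}
B.~Kjos-Hanssen, J.~S. Miller and R.~Solomon, \emph{Lowness notions, measure and domination}, J. Lond. Math. Soc. (2) \textbf{85} (2012), 869--888.

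\bibitem{Kucera}
A.~Ku\v{c}era, \emph{Measure, $\Pi^0_1$-classes and complete extensions of PA}, Recursion Theory Week (Oberwolfach, 1984), Lecture Notes in Math. 1141, Springer, Berlin, 1985, 245--259.

\bibitem{MN}
J.~S. Miller and A.~Nies, \emph{Randomness and computability: open questions}, Bull. Symbolic Logic \textbf{12} (2006), 390--410.

\bibitem{Nies05}
A.~Nies, \emph{Lowness properties and randomness}, Adv. Math. \textbf{197} (2005), 274--305.

\bibitem{Nies07}
A.~Nies, \emph{Non-cupping and randomness}, Proc. Amer. Math. Soc. \textbf{135} (2007), 837--844.

\bibitem{Nies09}
A.~Nies, \emph{Computability and Randomness}, Oxford Logic Guides 51, Oxford University Press, Oxford, 2009.

\bibitem{PR}
D.~B. Posner and R.~W. Robinson, \emph{Degrees joining to $\mathbf{0}'$}, J. Symbolic Logic \textbf{46} (1981), 714--722.

\bibitem{Sacks}
G.~E. Sacks, \emph{Degrees of Unsolvability}, Princeton University Press, Princeton, 1963.

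\end{thebibliography}

\end{document}
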